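# Best-Response Dynamics in Contests with Non-Homogeneous Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much the agents of a Tullock contest may differ before best-response dynamics can fail. If costs are convex and the agents' marginal costs are within a factor of $2$ of each other, the dynamics converges to the unique equilibrium. This holds for any number of agents, any initial profile, and any order in which every agent moves infinitely often. The factor $2$ is sharp, and beyond it the dynamics can simulate any space-bounded computation. For every $\rho>2$, it is PSPACE-hard to decide whether the dynamics converges in a lottery contest with unit costs in $[1,\rho]$ and a periodic order of moves.

## 1 Introduction

In a Tullock contest [19], agents pay to produce output and share a prize in proportion to their outputs. The case of linear costs is called a lottery contest. The model is used for rent seeking, patent races and cryptocurrency mining, and it coincides with Cournot competition under unit-elastic demand. It has a unique equilibrium, which is easy to compute.

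Whether myopic agents find this equilibrium is less clear. In best-response dynamics, the agents move one at a time, and each mover maximizes her utility against the current outputs. Ghosh and Goldberg [10] proved fast convergence in lottery contests with homogeneous agents, and exhibited cycles for two agents whose costs differ by a factor of $25/4$. They asked how much non-homogeneity the dynamics tolerates. Ghosh [8] extended the homogeneous result to convex costs and again left the almost homogeneous case open.

The question matters because real contestants are never identical. We answer it for an unrestricted number of agents and an unrestricted order of moves.

### 1.1 Our Results

The *cost ratio* of a contest is the largest factor by which two agents' marginal costs differ at the same output. For a cost ratio of at most $2$, we show that best-response dynamics always converges (Theorem 3). The result allows arbitrary differentiable convex costs and needs no bound on how long an agent waits between moves. In particular, it gives almost sure convergence in the randomized model of [10].

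For every $\rho>2$, we show that deciding convergence is PSPACE-hard for linear costs in $[1,\rho]$ and a periodic order (Theorem 9). So the threshold is exactly $2$. Above it, no polynomial-time test on the costs, the initial profile and the order separates convergent from non-convergent runs, unless $\mathrm{P}=\mathrm{PSPACE}$.

**Intuition for the proof of convergence.** An agent's best response increases in the others' output when she holds more than half of the total, and decreases otherwise. We first show that, in a run that does not converge, only one agent keeps moving in the increasing regime. We call her the leader. The moves of the other agents decrease a convex function, and the leader's moves can increase it.

Between two moves of the leader, each other agent can push the total to a new extreme only once. A large change in the total therefore needs either large steps, which decrease the function substantially, or many agents. When the cost ratio is at most $2$, each of these agents holds a share that is at least the strength of the leader's feedback. Shares sum to one, so there cannot be enough of them.

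**Intuition for the proof of hardness.** Above ratio $2$, the leader can have positive feedback while arbitrarily many weak agents are on the verge of entering. By letting them enter and then leave in reverse order, we turn a weak feedback into an amplifier. Other weak agents serve as memory, and the constraint that outputs are non-negative provides threshold gates.

### 1.2 Related Work

The closest papers are [8, 10], whose convergence theorems require homogeneous agents. We follow them in separating a warm-up phase from the main analysis. Ewerhart found a best-response potential for homogeneous lottery contests [5], and showed that non-homogeneous ones have no ordinal potential [6]. For two agents with linear costs, Puu [17] showed that the equilibrium loses local stability at cost ratio $3+2\sqrt2$.

Aggregative games with monotone best responses have convergent best-response dynamics, and a potential for them is known [3, 11, 13, 14]. Our potential is a reweighted version of that one. It can increase at individual moves, and bounding these increases is the main new step. Writing an agent's output as a function of the total is a classical device [2, 16, 18]. The compactness argument that ends Section 3 is the usual one for coordinate descent in an arbitrary order.

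In continuous time, best-response dynamics converges for all convex costs, both with equal speeds [4] and with agent-specific constant speeds [9]. Those results do not cover agents who take turns, and by Theorem 9 they cannot be extended to that setting.

PSPACE-hardness of questions about best-response dynamics is known for several classes of succinct finite games [7, 12, 15], and replicator dynamics in matrix games is Turing complete [1]. These reductions encode the computation in the payoffs or in the interaction structure. In ours, each agent is described by one number and reacts only to the total output.

## 2 Preliminaries

We write $z_+=\max(z,0)$.

### 2.1 Tullock Contest

There are $n\ge2$ agents. Agent $i$ chooses an output $x_i\ge0$ and receives utility $x_i/s-c_i(x_i)$, where $s=\sum_jx_j$. If $s=0$, the prize is split equally. Each $c_i$ is convex and continuously differentiable, with $c_i(0)=0$ and $c_i'(z)>0$ for $z>0$.

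The contest has *cost ratio at most $\rho$* if
$$c_i'(z)\le\rho\,c_j'(z)\qquad\text{for all } i,j \text{ and all } z\ge0.$$
For example, suppose that winning probabilities are proportional to effort raised to a power $r\le1$, that effort has unit cost, and that agent $i$ values the prize at $V_i$. Then $c_i(z)=z^{1/r}/V_i$, and the cost ratio is $\max_iV_i/\min_iV_i$. Changing the unit of output affects neither the cost ratio nor the dynamics.

### 2.2 Best-Response Dynamics

If the other agents produce $y>0$ in total, the best response $BR_i(y)$ is the unique $x\ge0$ satisfying $y/(x+y)^2\le c_i'(x)$, with equality if $x>0$. There is no best response to $y=0$. As in [10], the agent then plays a fixed small $a>0$. We only require $a\,c_j'(0)<1$ for all $j$.

A *schedule* is a sequence of agents $i_0,i_1,\dots$. The profile $x_{t+1}$ is obtained from $x_t$ by letting $i_t$ best respond, and $s_t$ denotes the total at time $t$. A schedule is *fair* if every agent occurs infinitely often.

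### 2.3 Equilibrium

The contest has a unique pure-strategy Nash equilibrium $x^*$ (see, e.g., [2, 18]). The dynamics *converges* if $x_t\to x^*$.

### 2.4 Output as a Function of the Total

For $s>0$, let $\varphi_i(s)=0$ if $s\,c_i'(0)\ge1$. Otherwise, let $\varphi_i(s)$ be the unique positive solution of
$$x=s-c_i'(x)\,s^2.$$
Against a positive total of the others, agent $i$ is best responding exactly when $x_i=\varphi_i(s)$. Let $S_i(y)=y+BR_i(y)$ be the total after her move, and define $\pi_i$ by $2\pi_i\,c_i'(\pi_i/2)=1$. The following facts are proved in the appendix.

**Lemma 1.**

1. *Let $x=\varphi_i(s)>0$ and $\gamma=c_i'(x)$. For every $\tau>0$, the difference $\varphi_i(\tau)-x$ has the same sign as $(\tau-s)(1-\gamma(s+\tau))$ and no larger absolute value.*
2. *The function $\varphi_i$ is $1$-Lipschitz. It increases strictly on $(0,\pi_i]$ to the value $\pi_i/2$, and then decreases, strictly as long as it is positive. Moreover, $\varphi_i(s)>s/2$ if and only if $s<\pi_i$. The function $S_i$ is continuous and strictly increasing, $S_i(\pi_i/2)=\pi_i$, and $BR_i(y)\ge y$ for $0<y\le\pi_i/2$.*
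3. *If $c_i'\le\gamma$ on $[0,X]$, then $\varphi_i(s)\ge\min(X,\,s-\gamma s^2)$ and $BR_i(y)\ge\min(X,\,\sqrt{y/\gamma}-y)$.*

The *level* of an agent is the total just after her most recent move. If she then faced a positive total and her level is $\tau$, her output is $\varphi_i(\tau)$.

**Lemma 2.** *Consider a time interval in which every mover $j$ faces a positive total and leaves a total of at least $\pi_j$. An agent can take the total to a new maximum or minimum for the interval only at her first move in the interval.*

*Proof.* Suppose that $j$ has already moved in the interval, has level $\tau$, and now changes the total from $s$ to $s'$. Then $s'-s=\varphi_j(s')-\varphi_j(\tau)$, and $\varphi_j$ is non-increasing on $[\pi_j,\infty)$. So $s'>s$ implies $s'<\tau$, and $s'<s$ implies $s'>\tau$. ∎

## 3 Almost Homogeneous Agents

**Theorem 3.** *In every Tullock contest with cost ratio at most $2$, best-response dynamics converges from every initial profile under every fair schedule.*

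The proof has three parts. The first keeps the total away from $0$. The second describes the range of the total in a run that does not converge. The third rules out such a run with a potential function.

### Analysis Part 1 (Warm-Up Phase)

**Lemma 4.** *The outputs are bounded, and $\liminf_t(s_t-x_{t,i})>0$ for every $i$.*

The proof is in the appendix. Let $\sigma=\liminf s_t>0$ and $\bar\sigma=\limsup s_t<\infty$. By fairness, all limit points of the agents' levels lie in $[\sigma,\bar\sigma]$.

If $\sigma=\bar\sigma$, then $x_t$ converges to $(\varphi_i(\sigma))_i$. This profile has total $\sigma$, so it is the equilibrium. From now on we assume $\sigma<\bar\sigma$ and derive a contradiction.

### Analysis Part 2 (Total Output)

**Lemma 5.** *Some agent $i$ satisfies $\varphi_i(\bar\sigma)>\varphi_i(\sigma)$.*

*Proof.* Suppose not. By Lemma 1(2), every $i$ then has $\pi_i<\bar\sigma$ and $\varphi_i\ge\varphi_i(\bar\sigma)$ on $[\sigma,\bar\sigma]$. Fix $w>0$ such that $\bar\sigma-w$ exceeds $\sigma$ and every $\pi_i$, and let $0<\eta<w/2^{n+1}$.

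Eventually $x_{t,i}\ge\varphi_i(\bar\sigma)-\eta$ for all $i$. A move from total $s$ to total $s'\ge\bar\sigma-w$ then satisfies $s'-s\le(\bar\sigma-s')_++\eta$, and hence
$$(\bar\sigma-s)_+\le2(\bar\sigma-s')_++\eta. \tag{1}$$

Take a late interval in which the total starts below $\bar\sigma-w$, is at least $\bar\sigma-w$ afterwards, and ends above $\bar\sigma-\eta$. By Lemma 2, it contains at most $n$ new maxima. Applying (1) to each of them gives $w\le2^{n+1}\eta$, a contradiction. ∎

Rename this agent $1$. We call her the *leader* and the other agents *followers*. Let $Y=\sum_{j\ne1}x_j$, and define
$$d(\tau)=(\tfrac12-\tau)_+,\qquad q=d^2,\qquad Q=d^3/3.$$
The function $Q$ is convex, with $Q'=-q$ and $Q''=2d$.

**Lemma 6.** *In a suitable unit of output, there is a $\lambda$ with $0.3<\lambda<\sigma<1/2$ such that:*

1. *eventually $s_t\ge\lambda$ and $x_{t,1}\ge0.21$;*
2. *$\varphi_1(\sigma)>\sigma/2$, and $\varphi_1+q$ is non-increasing on $[\lambda,\infty)$;*
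3. *every follower $j$ has $\pi_j<1/2$ and $\varphi_j(\tau)\ge2\tau\,d(\tau)$ for all $\tau>0$, and eventually each of her moves leaves a total above $\pi_j$.*

*Proof.* Lemma 5 implies $\sigma<\pi_1$, so $X=\varphi_1(\sigma)>\sigma/2$. Choose the unit so that $c_1'(X)=1$. Then $X=\sigma(1-\sigma)$, and $c_j'\le2$ on $[0,X]$ for every $j$.

By Lemma 1(1), we have $\sigma+\bar\sigma<1$ and $\varphi_1(\tau)\le\tau-\tau^2\le1/4$ on $[\sigma,\bar\sigma]$. By unimodality, $\varphi_1\ge X$ on this interval. So all limit points of $x_{t,1}$ lie in $[X,1/4]$. Along times at which $s_t\to\sigma$, we get
$$\limsup Y_t\le\sigma-X=\sigma^2<X. \tag{2}$$

*We first show $\sigma>0.32$.* Suppose that follower $j$ moves while the leader's output is $x$. Afterwards,
$$Y\ge S_j(x)-x=BR_j(x)\ge\min\bigl(X,\sqrt{x/2}-x\bigr).$$
Only such moves change $Y$. By (2) and concavity, $\sigma^2\ge\sqrt{x/2}-x$ holds for $x=X$ or for $x=1/4$. The first case gives $\sigma\ge1/3$, and the second gives $\sigma>0.32$.

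*Next we show $\pi_j/2<X$ for every follower $j$.* Otherwise $c_j'\le1/(2\pi_j)\le1/(4X)$ on $[0,X]$, so
$$\varphi_j(\tau)\ge\min\Bigl(X,\ \tau-\frac{\tau^2}{4X}\Bigr).$$
The function $\tau-\tau^2/(4X)-\sigma^2$ is concave in $\tau$. At $\tau=\sigma$, it exceeds $\sigma/2-\sigma^2>0$. At $\tau=1-\sigma$, it equals
$$\frac{(1-2\sigma)(2\sigma^2+3\sigma-1)}{4\sigma}>0.$$
Hence $\varphi_j>\sigma^2$ on $[\sigma,\bar\sigma]\subset[\sigma,1-\sigma]$, which contradicts (2).

Now take $\lambda$ slightly below $\sigma$, and adjust the unit so that $c_1'(\varphi_1(\lambda))=1$. By continuity, we can keep $\lambda>0.3$ and $\pi_j/2<\varphi_1(\lambda)$ for all followers. We have $\lambda<\sigma<\pi_1\le1/2$, the last inequality because $c_1'(\pi_1/2)\ge1$. Thus $\varphi_1(\lambda)=\lambda(1-\lambda)\in(0.21,0.25)$.

Eventually $x_{t,1}\ge\varphi_1(\lambda)$. This gives (1) of the lemma and shows that a follower $j$ eventually always faces more than $\pi_j/2$. The bound on $\varphi_j$ follows from Lemma 1(3), since $\tau-2\tau^2\le1/8<\varphi_1(\lambda)$.

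Finally, for $\lambda\le\tau<\tau'\le\pi_1$, Lemma 1(1) with $\gamma\ge1$ gives
$$\varphi_1(\tau')-\varphi_1(\tau)\le(\tau'-\tau)(1-\tau-\tau')=q(\tau)-q(\tau').$$
Beyond $\pi_1$, both $\varphi_1$ and $q$ are non-increasing. ∎

We discard an initial segment of the run, so that Lemma 6 holds at all times and every agent has already moved.

### Analysis Part 3 (Potential Function)

For a follower $j$, define $G_j$ on $[0,\pi_j/2]$ by $G_j(0)=0$ and
$$G_j'(\varphi_j(\tau))=q(\tau)\qquad(\tau\ge\pi_j),$$
with $G_j'=0$ on $[0,\varphi_j(1/2)]$. This is consistent because $\varphi_j$ is positive, and hence strictly decreasing, on $[\pi_j,1/2)$. The derivative $G_j'$ is continuous and non-decreasing. Our potential is
$$f(x)=G_0(Y)+\sum_{j\ne1}G_j(x_j),\qquad G_0(Y)=-\int_0^Yq(S_1(v))\,dv.$$
It is a convex function of the followers' outputs. The function $G_0$ is strictly convex wherever $S_1(Y)<1/2$.

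We assign a non-negative *loss* to every move from total $s$ to total $s'$. Let
$$D(s,s')=Q(s)-Q(s')+q(s')(s-s').$$
A move of the leader has loss $D(s,s')$. A move of a follower, with $z=|s'-s|$, has loss
$$Q(s'-z)-2Q(s')+Q(s'+z)=D(s,s')+D(2s'-s,s').$$
Between $s$ and $s'$, the function $q$ is monotone with slope at most $w=2d(\min(s,s'))\le0.4$ in absolute value. Therefore every move satisfies
$$(q(s)-q(s'))^2\le2w\,D(s,s')\le2w\cdot\text{loss}. \tag{3}$$

An *epoch* runs from just after one move of the leader to just after her next move. Let $U$ and $U'$ be the totals at its start and end, and let $T$ be the total just before its last move. Let $\mathcal L$ be the sum of the losses in the epoch, and let $K=|q(U')-q(U)|$.

**Lemma 7.** *Over an epoch, $f$ increases by at most $K^2/2-\mathcal L$.*

*Proof.* We first show that a follower's move decreases $Q(s)+\sum_{j\neq1}G_j(x_j)$ by at least its loss. Let $x'=\varphi_j(s')$ be her new output, and let $0\le\zeta\le z$.

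If she moved up, then $x'-\zeta\le\varphi_j(s'+\zeta)$, so $G_j'(x'-\zeta)\le q(s'+\zeta)$. If she moved down, then $x'+z\le\varphi_j(\pi_j)\le x'+s'-\pi_j$, so $s'-\zeta\ge\pi_j$. In this case $x'+\zeta\ge\varphi_j(s'-\zeta)$, so $G_j'(x'+\zeta)\ge q(s'-\zeta)$. In both cases the decrease is at least
$$\int_0^z\bigl(q(s'-\zeta)-q(s'+\zeta)\bigr)\,d\zeta,$$
which is the loss.

So the increase of $f$ is at most $W$ minus the followers' losses, where
$$W=G_0(Y')-G_0(Y)-Q(T)+Q(U).$$
Here $Y=U-\varphi_1(U)$ and $Y'=U'-\varphi_1(U')=T-\varphi_1(U)$. Substitute $v=\tau-\varphi_1(\tau)$ in the definition of $G_0$, and use $U'-T=\varphi_1(U')-\varphi_1(U)$. This gives
$$W=Q(U')-Q(T)+\int_U^{U'}q\,d\varphi_1=-D(T,U')+\int_U^{U'}\bigl(q(\tau)-q(U')\bigr)\,d\varphi_1(\tau).$$
For either order of $U$ and $U'$, the last term is the integral of $|q(\tau)-q(U')|$ against $d\varphi_1$ over the interval between them. Since $d\varphi_1\le-dq$ by Lemma 6(2), it is at most $K^2/2$. ∎

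The next lemma is the core of the proof.

**Lemma 8.** *Every epoch satisfies $K^2/2\le0.9\,\mathcal L$.*

*Proof.* Assume $K>0$. We bound $K$ by a sum of terms $\Delta_i\ge0$ associated with distinct moves. Each will satisfy $\Delta_i^2\le2w_i\cdot\text{loss}_i$, for weights with
$$\sum_iw_i\le\frac{0.29}{0.6}+0.4<0.9. \tag{4}$$
The lemma then follows from the Cauchy–Schwarz inequality. Because $S_1$ is strictly increasing, $U'-U$ and $T-U$ have the same sign.

*Case $U'<U$.* Let $U=\ell_0>\ell_1>\dots>\ell_k$ be the successive minima of the total before the leader moves, so that $\ell_k\le T$. By Lemma 2, they are produced by the first moves of distinct followers $j_1,\dots,j_k$. These moves have lengths $z_i\ge\ell_{i-1}-\ell_i$.

Put $\Delta_i=q(\ell_i)-q(\ell_{i-1})$ and $w_i=d(\ell_i)$. With $m_i=\min(z_i,w_i)$, we have $\Delta_i\le2w_im_i$ and $\text{loss}_i\ge2w_im_i^2$, as required. For the leader's move, take $\Delta_0=|q(U')-q(T)|$ and $w_0=0.4$, using (3). These terms sum to at least $K$.

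At the start of the epoch, follower $j_i$ had output $\varphi_{j_i}(\ell_i)+z_i$. Hence Lemma 6 gives
$$0.6\sum_{i=1}^kw_i\le\sum_{i=1}^k\varphi_{j_i}(\ell_i)\le(U-0.21)-\sum_{i=1}^kz_i\le\ell_k-0.21.$$
If $\ell_k\le1/2$, this proves (4). Otherwise $w_1=\dots=w_k=0$, and (4) is immediate.

*Case $U'>U$.* Here $U<1/2$, since $K>0$. Let $V=\min(T,U',1/2)>U$. Let $U=\ell_0<\ell_1<\cdots$ be the successive maxima before the leader moves. They are produced by the first moves of distinct followers $j_i$, of lengths $z_i\ge\ell_i-\ell_{i-1}$.

Set $v_0=U$ and $v_i=\min(V,v_{i-1}+z_i)$, and let $k$ be the first index with $v_k=V$. Then $\ell_i\le v_i$ for $i<k$.

An upward move of length $z$ from total $s$ has loss
$$\int_0^z\!\!\int_0^z2d(s+\zeta+\zeta')\,d\zeta\,d\zeta',$$
which is non-increasing in $s$ and non-decreasing in $z$. The move of $j_i$ starts at or below $v_{i-1}$ and has length at least $v_i-v_{i-1}$. So its loss is at least that of a move from $v_{i-1}$ to $v_i$.

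For $1\le i\le k$, write $z=v_i-v_{i-1}$ and $b=d(v_i)$, and set
$$\Delta_i=q(v_{i-1})-q(v_i)=z(2b+z),\qquad w_i=b+2z.$$
If $z\le b$, the loss is at least $2bz^2$, and $(2b+z)^2\le4b(b+2z)$. If $z\ge b$, the loss is at least $((b+z)^3-2b^3)/3$, and
$$2(b+2z)\bigl((b+z)^3-2b^3\bigr)-3z^2(2b+z)^2=z^4+2bz^3+6b^2z^2+2b^3z-2b^4\ge0.$$
So $\Delta_i^2\le2w_i\cdot\text{loss}_i$ in both cases.

For the leader's move, put $\Delta_0=q(V)-q(U')$ and $w_0=2d(V)$. Either $\Delta_0=0$, or $V=T<U'$ and (3) applies. The terms sum to $K$.

At the start of the epoch, follower $j_i$ had output $\varphi_{j_i}(\ell_i)-z_i$. For $i<k$, we also have $\varphi_{j_i}(\ell_i)\ge\varphi_{j_i}(v_i)\ge0.6\,d(v_i)$. Summing,
$$0.6\sum_{i=1}^{k-1}d(v_i)\le(U-0.21)+\sum_{i=1}^{k-1}z_i\le V-0.21.$$
Since $V+d(V)=1/2$, we obtain
$$\sum_{i=0}^kw_i\le\frac{V-0.21}{0.6}+d(V)+2(V-U)+2d(V)\le\frac{0.29}{0.6}+2d(U).$$
As $2d(U)\le0.4$, this proves (4). ∎

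*Completing the proof of Theorem 3.* By Lemmas 7 and 8, $f$ decreases by at least $0.1\,\mathcal L$ in every epoch. It is bounded, so the losses tend to $0$. By (3), the change in $q(s_t)$ at a single move tends to $0$. Before the leader moves, an epoch has fewer than $n$ new maxima and fewer than $n$ new minima. Therefore
$$|q(s_t)-q(U)|\to0, \tag{5}$$
where $U$ is the total at the last start of an epoch up to time $t$.

Since $\sigma<1/2$, it follows that there are starts of epochs $t_m\to\infty$ at which the profile converges to some $\bar x$ with total $\sigma$. We have $\bar x_1=\varphi_1(\sigma)>\sigma/2$.

Let $A$ be the set of followers with $\bar x_j=\varphi_j(\sigma)$. For $j\in A$, we have $\varphi_j(\sigma)<\sigma/2$, so $\sigma>\pi_j$ and
$$\partial_jf(\bar x)=-q(\sigma)+G_j'(\bar x_j)=0.$$
Thus $\bar x$ minimizes $f$ among the profiles that agree with $\bar x$ on the followers outside $A$. By the strict convexity of $G_0$, all such minimizers have the same value of $Y$.

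Let $t_m'\ge t_m$ be the first time at which a follower outside $A$ moves, with $t_m'=\infty$ if there is none. Consider profiles at starts of epochs in $[t_m,t_m']$. As $m\to\infty$, every limit point of these profiles is one of the minimizers above, because $f$ does not increase from one epoch to the next. So their totals $S_1(Y)$ tend to $\sigma$. By (5), $s_t\to\sigma$ uniformly over $t\in[t_m,t_m']$.

If $A$ contains all followers, this contradicts $\sigma<\bar\sigma$. Otherwise $t_m'$ is finite by fairness, and along a subsequence the same follower $j\notin A$ moves at time $t_m'$. Her move changes $q(s_t)$ by $o(1)$, and hence changes the total by $o(1)$. But it takes her output from $\bar x_j+o(1)$ to $\varphi_j(\sigma)+o(1)$. So $\bar x_j=\varphi_j(\sigma)$, a contradiction. ∎

## 4 Non-Homogeneous Agents

**Theorem 9.** *For every fixed $\rho>2$, the following problem is PSPACE-hard. The input is a lottery contest with rational unit costs in $[1,\rho]$, a rational initial profile, and a finite word in which every agent occurs. Decide whether best-response dynamics converges when the schedule repeats this word forever.*

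We reduce from the following problem. Given a circuit $\Gamma:\{0,1\}^m\to\{0,1\}^m$ of AND and OR gates and a string $w$, is $\Gamma^t(w)=0^m$ for some $t$?

This problem is PSPACE-hard. Represent each bit of the configuration of a polynomial-space machine by the bit and its complement. One step of the machine is then a monotone circuit. Take the AND of every output with the signal that the new configuration is not accepting. The string $0^m$ is reached exactly when the machine accepts.

### Analysis Part 1 (The Contest)

Fix a rational $\kappa\in(0,1/4]$ with $2(1+\kappa)<\rho$. This is the only use of $\rho>2$. Put
$$s^*=\frac1{2(1+\kappa)},\qquad\Lambda=1+\kappa+\kappa^2.$$
For integers $B,L$ and a small $\epsilon>0$, the contest has three kinds of agents:

- one *leader*, with unit cost $1$;
- $B$ *background agents*, with unit cost $c=1/s^*-1/B$;
- *blocks* of $L$ agents each. Block $b$ has a *threshold* $\theta_b<0$, and its agents have unit cost $1/(s^*+\epsilon\theta_b)$.

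For $B\ge3$ and small $\epsilon$, all costs lie in $[1,\rho]$. At the equilibrium $x^*$, the total is $s^*$. The leader produces $s^*-(s^*)^2$, each background agent produces $(s^*)^2/B$, and the blocks produce nothing.

We work in the coordinates $\xi=(x-x^*)/\epsilon$. Let $X$ be the leader's coordinate and $Z$ the vector of background coordinates. Let $g_b\ge0$ be the sum of the coordinates in block $b$, called its *content*. Let $u$ be the sum of all coordinates.

The schedule is built from three operations. In *Lead*, the leader moves. In *Level*, the background agents move in cyclic order for $R$ rounds. In a *sweep* of a block, each of its agents moves once. The next lemma is proved in the appendix.

**Lemma 10.** *For $K\ge1$ and $\zeta\in(0,1)$, there are $B,L,R,1/\epsilon$, polynomially bounded in $K/\zeta$, with the following properties. Suppose that all $|\theta_b|\le K$ and that an operation starts with $\|\xi\|_1\le K$. Put $\zeta'=\zeta\|\xi\|_1/K\le\zeta$.*

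1. *Lead sets $X$ to within $\zeta'$ of $\kappa(u-X)$.*
2. *After Level, $|u|\le\zeta'$ and $\|Z\|_1\le|X+\sum_bg_b|+\zeta'$. During Level, $\|\xi\|_1$ grows by at most a factor depending only on $B$.*
3. *Sweeping an empty block gives it a content between $(\theta_b-u)_+-\zeta$ and $(\theta_b-u)_+$.*
4. *If $u-g_b\ge\theta_b$, then sweeping block $b$ empties it.*

### Analysis Part 2 (Cycles)

Set $h=1000$, $H=(1+\kappa)h/\kappa$ and $N=\lceil H/500\rceil$. The quantity $\delta=u+H$ will serve as an accumulator, and *data blocks* will serve as memory. All data blocks have thresholds within $50$ of $-H$.

A *cycle* has a parameter $e$ with $|e|\le50$ and a set $I$ of data blocks to read. Put $h_e=h+e/(1+\kappa)^2\in[950,1050]$. The cycle has its own *ladder* of $N$ blocks, with thresholds $-h_e-500i$ for $0\le i<N$.

A cycle may also *write*. In that case it has a parameter $\alpha$ and a list $O$ of data blocks disjoint from $I$, with $|\alpha|+|O|\le50$. It has its own *scratch block* with threshold $-H+\alpha$, and the blocks of $O$ have thresholds $-H+\alpha+1,\dots,-H+\alpha+|O|$.

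The cycle consists of the following steps, omitting blocks that are absent.

1. Sweep the scratch block, then $O$ in order, then the ladder from lowest to highest threshold.
2. Lead.
3. Sweep the scratch block.
4. Level.
5. Sweep the ladder from highest to lowest threshold, then the blocks of $I$.
6. Lead.

A profile is *at rest* if all ladders and scratch blocks are empty and $|X-\kappa(u-X)|\le\zeta$. The bound $K$ needed for Lemma 10 is verified below.

**Lemma 11.** *Suppose that a cycle starts at rest with $-H-50\le u\le h$. Suppose also that $O$ is empty of output and that the total content $g_I$ of $I$ is at most $50$. For sufficiently small $\zeta$, the cycle ends at rest, with the blocks of $I$ empty and*
$$u'=-\kappa u-(1+\kappa)^2(-h_e-u)_++(1+\kappa)(P-g_I)\pm\eta. \tag{6}$$
*Here $P=(\alpha+|O|-\delta)_+$ if the cycle writes, and $P=0$ otherwise. The error is $\eta=C\zeta$, where $C$ depends only on $\kappa$.*

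*If $\delta\ge\alpha+|O|$, the blocks of $O$ remain empty. If $\delta\le\alpha$, each ends with content within $\eta$ of $1$.*

*Proof.* We first calculate with zero error in Lemma 10. Initially $X=\kappa y$, where $y=u/(1+\kappa)$.

Step 1 adds $A=(-h_e-u)_+$ to the total. Of this, $P$ goes to the scratch block and $O$, with the stated contents, and $A-P$ goes to the ladder. Step 2 sets $X=\kappa(y+A)$, so the total becomes $u+(1+\kappa)A\ge-1050$.

The scratch block holds at most $100$ and has threshold at most $-4950$, so step 3 empties it. Step 4 makes the total $0$.

The ladder blocks $0,\dots,i$ together hold at most $500(i+1)$. Removing them leaves a total at least $450$ above the threshold of block $i$. By induction on $i$, step 5 empties the ladder. Removing $I$ as well leaves a total of at least $-A-50\ge-H+850$, so the blocks of $I$ are also emptied.

The agents other than the leader now have coordinate sum
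$$-\kappa(y+A)-(A-P)-g_I.$$
After step 6, the total is $1+\kappa$ times this quantity, which is (6).

There are $O(N)$ operations outside $I$. Their error-free versions are Lipschitz in $u$, $X$ and the contents involved, with absolute constants. Emptying a block is exact, and each condition for emptying holds with margin greater than $1$. So the accumulated error is at most $C\zeta$. ∎

When $u\le-h_e$, our choice of $H$ turns (6) into
$$\delta'=\Lambda\delta+e+(1+\kappa)(P-g_I)\pm\eta. \tag{7}$$
We use four kinds of cycle:

- *Amplify* has $e=0$ and neither reads nor writes. It gives $\delta'=\Lambda\delta\pm\eta$.
- *Read* has a non-empty set $I$ and does not write.
- *Write* writes, with $e=0$ and $I=\emptyset$.
- *Reset* writes with $\alpha=25$, $O=I=\emptyset$ and $e=-25(1+\kappa)$. For $|\delta|\le25$, it gives $\delta'=\kappa^2\delta\pm\eta$.

Choose $k_1$ such that $\mu=(1+\kappa)\Lambda^{k_1}\in[6,8]$, and choose $k_2$ such that $(1+\kappa)^{k_2-2}\ge H$. Take $\zeta\le1/30$ so small that Lemma 11 applies and
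$$\eta\le\kappa^2/8,\qquad(8+k)\Lambda^k\eta\le\tfrac12\quad\text{for }k=\max(k_1,k_2). \tag{8}$$
Finally, choose $k_3$ with $25\kappa^{2k_3}\le\eta$. Then $k_3$ resets take any $|\delta|\le25$ to $|\delta|\le3\eta$. All these constants depend only on $\kappa$.

### Analysis Part 3 (Simulating the Circuit)

A data block represents $0$ if it is empty, and $1$ if its content is within $\eta$ of $1$.

Consider a gate with at most two input wires and at most two output wires, whose outputs are $1$ exactly when at least $p\in\{1,2\}$ inputs are $1$. Such gates include AND, OR, copying and discarding. Starting with $|\delta|\le3\eta$, we implement the gate as follows.

1. Read the inputs with $e=0$, and amplify $k_1$ times. If $v$ inputs were $1$, then (7) and (8) give $|\delta+\mu v|\le1/2$.
2. Write the outputs with $\alpha=-(p-\frac12)\mu-1$. If $v\ge p$, then $\delta\le\alpha$. If $v<p$, then $\delta\ge\alpha+2$. So the outputs are correct, and (7) gives $|\delta|\le25$ afterwards.
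3. Reset $k_3$ times, restoring $|\delta|\le3\eta$.

Insert copying gates into $\Gamma$ so that every wire is written once and read once, and give each wire its own data block. The $m$ state blocks serve both as inputs and as outputs of $\Gamma$. They are first copied to other wires, so they are empty when the new state is written. The circuit also computes one more wire $z$, the OR of the new state bits.

The word consists of the cycles for all gates in topological order, followed by a *test*:

> Read $z$ with $e=1+\kappa$, amplify $k_2$ times, and reset $k_3$ times.

In the initial profile, each state block has content equal to the corresponding bit of $w$, and all other blocks are empty. We set $X=-\kappa H/(1+\kappa)$, and give the background agents equal coordinates so that $u=-H$. This profile is at rest with $\delta=0$.

In all cycles considered here, $|u|$, $|X|$ and the contents of the ladder and scratch block in use are $O(H)$. Each data block holds at most $2$, and Lemma 10(2) bounds $\|Z\|_1$. By induction along the run, Lemma 10 therefore applies with $K$ linear in the number of wires. The instance can be constructed in polynomial time.

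*Suppose that $\Gamma^t(w)\ne0^m$ for all $t$.* Then $z=1$ in every test. The read leaves $|\delta|\le8\eta$, the amplifications leave $|\delta|\le1/2$, and the resets restore $|\delta|\le3\eta$. The simulation continues forever. In every cycle, $u$ is within $25$ of $-H$ at the start and within $\zeta$ of $0$ after Level. So the dynamics does not converge.

*Suppose that $\Gamma^t(w)=0^m$ for some $t$.* At the first test with $z=0$, all data blocks are empty, and the read leaves $\delta\ge1$. As long as $u\le-h$, each amplification multiplies $\delta$ by at least $1+\kappa$. So $u>-h$ after at most $k_2-2$ amplifications. By (6), an amplification never leaves $u$ above $\kappa h+\eta$, and the next one gives $|u|\le h/3$.

All thresholds are at most $-950$. Hence a cycle that starts at rest with empty blocks and $|u|\le h/3$ never activates a block, and by (6) it ends in the same region. From now on, only Lead and Level have any effect.

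Put $\nu=\max(\|Z\|_1,2|X|)$, so that $\zeta'\le\nu/20$ in Lemma 10. Level makes $\|Z\|_1$ at most $0.6\,\nu$, and Lead makes $2|X|$ at most $0.6\,\nu$. Thus $\nu$ never increases between operations, and it shrinks by a factor of $0.6$ in every cycle. With the last statement of Lemma 10(2), this gives $\xi\to0$. The dynamics converges, and Theorem 9 follows. ∎

Taking $\Gamma$ to be the identity and $w\neq0^m$ gives a non-convergent run. Together with Theorem 3, this determines the threshold.

**Corollary 12.** *Best-response dynamics converges in all contests with cost ratio at most $\rho$, from all initial profiles and under all fair schedules, if and only if $\rho\le2$. The same is true within the class of lottery contests.*

## 5 Conclusion and Open Problems

Best-response dynamics in Tullock contests tolerates a factor of exactly $2$ between the agents' marginal costs. Up to this factor, the number of agents, the shape of the costs and the order of moves do not affect convergence. For any larger factor, predicting convergence is PSPACE-hard, even with linear costs.

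The following questions remain open.

1. Our counterexamples use many agents. What is the threshold for lottery contests with exactly $n$ agents? A linearized calculation suggests $(n+1+\sqrt{n^2+4})/(n-1)$, which agrees with Puu's value at $n=2$ and tends to $2$. We have not proved this.
2. Theorem 3 gives no rate. For linear costs with ratio at most $2$ and a periodic schedule, is the convergence time polynomial in the period and $\log(1/\epsilon)$?
3. Is the problem of Theorem 9 decidable? Does it remain hard for round-robin schedules?

## A Omitted Proofs

**Proof of Lemma 1.** We drop the index $i$.

(1) Put $\ell(\tau)=\tau-\gamma\tau^2$, so that $\ell(\tau)-x=(\tau-s)(1-\gamma(s+\tau))$. The map $z\mapsto\tau-c'(z)\tau^2-z$ is strictly decreasing. Hence $\varphi(\tau)-x$ and $\ell(\tau)-x$ have the same sign.

We always have $\varphi(\tau)\ge\tau-c'(\varphi(\tau))\tau^2$, with equality if $\varphi(\tau)>0$. By monotonicity of $c'$, $\varphi(\tau)>x$ implies $\varphi(\tau)\le\ell(\tau)$, and $\varphi(\tau)<x$ implies $\varphi(\tau)\ge\ell(\tau)$.

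(2) We have $\varphi(s)>s/2$ if and only if $2s\,c'(s/2)<1$, that is, $s<\pi$. Similarly, $\varphi(\pi)=\pi/2$.

If $x=\varphi(s)>0$, then $x\,c'(x)=x(s-x)/s^2\le1/4$. So $x\le\pi/2$ and $\gamma\le1/(2\pi)$. For $s<\tau\le\pi$, this gives $\gamma(s+\tau)<1$. For $\pi\le s<\tau$, we have $\gamma s=1-x/s\ge1/2$, so $\gamma(s+\tau)>1$. The monotonicity claims follow from (1).

Applying (1) at the larger of two points where $\varphi$ is positive shows that the slope between them lies in $(-1,1)$. If $c'(0)>0$, then $\varphi(s)\le s-c'(0)s^2$ wherever $\varphi$ is positive, so $\varphi$ is continuous where it reaches $0$. Thus $\varphi$ is $1$-Lipschitz, and $s-\varphi(s)$ is a continuous increasing bijection of $(0,\infty)$. Its inverse is $S$, which gives the remaining claims.

(3) If $\varphi(s)\le X$, then $\varphi(s)\ge s-c'(\varphi(s))s^2\ge s-\gamma s^2$. If $x=BR(y)\le X$, then $y/(x+y)^2\le\gamma$. ∎

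**Proof of Lemma 4.** Once every agent has moved, all outputs are at most $\hat x=\max(a,\max_i\pi_i/2)$. The cost ratio gives
$$\frac{\pi_i}2\,c_j'(0)\le\pi_i\,c_i'(\pi_i/2)=\frac12.$$
So $\hat x\,c_j'(0)<1$, and every $BR_j$ is positive on $(0,\hat x]$. By continuity and Lemma 1(2), there is a $\beta\in(0,\hat x]$ such that $BR_j(y)\ge\min(y,\beta)$ for all $j$ and all $y\in(0,\hat x]$.

Let $m_t=\min_i(s_t-x_{t,i})$. The total is positive after every move. If only one agent has positive output, the next move by a different agent creates a second positive output. So $m_t>0$ at some time after every agent has moved.

From then on, we claim that $m_{t+1}\ge\min(m_t,\beta/2)$. Let $j$ move against $y\ge m_t$. The total that she faces is unchanged. For $i\ne j$, write $y=x_{t,i}+z$, so that $i$ now faces $BR_j(y)+z$. One of three cases applies:

- If $y\le\beta$, this is at least $y$.
- If $z\ge\beta/2$, it is at least $\beta/2$.
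- Otherwise $x_{t,i}>\beta/2$, and it equals $S_j(y)-x_{t,i}\ge BR_j(x_{t,i})\ge\beta/2$.

This proves the claim and the lemma. ∎

**Proof of Lemma 10.** Take $B=\lceil4K/\zeta\rceil$. Each smallness requirement on $\epsilon$ below is inverse polynomial in $K/\zeta$.

(1) The function $\sqrt y-y$ has derivative $\kappa$ at $y=(s^*)^2$. Taylor's theorem bounds the error in the new $X$ by $O(\epsilon\|\xi\|_1^2)$.

(3) and (4) Suppose that an agent of block $b$ faces $y=s^*+\epsilon v$. Her new coordinate is
$$(\theta_b-v)_+\cdot\frac{\sqrt y}{\sqrt y+\sqrt{s^*+\epsilon\theta_b}}.$$
Under the hypothesis of (4), every agent of the block has $v\ge\theta_b$, and so plays $0$. In (3), whenever $v<\theta_b$, the fraction lies in $[1/3,1/2]$. Each move therefore closes at least a third of the remaining gap to $\theta_b$, without overshooting. So $L=O(\log(K/\zeta))$ suffices.

(2) Fix the outputs of the leader and the blocks, and put $w=X+\sum_bg_b$. As a function of the background outputs, let
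$$\Phi=\frac{c\,s^3}3-\frac{s^2}2+\frac12\sum_jx_j^2,$$
where the sum is over background agents. This is Ewerhart's potential [5], with the other outputs held fixed. We have $\partial_j\Phi=cs^2-(s-x_j)$, so a positive best response minimizes $\Phi$ in the mover's coordinate.

The Hessian of $\Phi$ is $\mathrm{Id}+(2cs-1)\mathbf1\mathbf1^{\top}$. In the slab $|s-s^*|\le1/(10B)$, we have $2cs-1\in[1/2,1)$. There the eigenvalues lie in $[1,B+1]$, and the off-diagonal entries lie in $[0,1]$.

By the intermediate and mean value theorems, $\Phi$ has a symmetric stationary point $\hat x$ in the slab. Its coordinates satisfy
$$\hat Z_j=-\beta\hat u,\qquad\hat u=w-B\beta\hat u,\qquad\text{for some }\beta\in[1/2,1].$$
Hence $|\hat u|\le2|w|/B\le\zeta'/2$ and $\|\hat Z\|_1\le|w|$.

Initially, the background outputs are within $\epsilon\|\xi\|_1$ of $\hat x$. The potential decreases along each move, so they remain within Euclidean distance $\sqrt{B+1}\,\epsilon\|\xi\|_1$ of $\hat x$. For small $\epsilon$, this ball lies in the slab and in the positive orthant. This justifies the preceding bounds throughout Level and proves the claim about intermediate profiles.

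A round with steps $p_1,\dots,p_B$ decreases $\Phi$ by at least $\frac12\sum_jp_j^2$. At its end, every partial derivative is at most $\sum_j|p_j|$ in absolute value. Let $E$ and $E'$ be the values of $\Phi-\Phi(\hat x)$ before and after the round. Strong convexity gives
$$E'\le\tfrac12\|\nabla\Phi\|_2^2\le B^2(E-E').$$
So each round multiplies $E$ by at most $1-1/(B^2+1)$. After $R=O(B^2\log B)$ rounds, $\|Z-\hat Z\|_1\le\zeta'/2$, which proves (2). ∎
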